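# The bypass triangle is the Hopf map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that attaching a bypass triangle changes the homotopy class of a contact structure by Hopf invariant $-1$. We give a short proof that uses no pictures and never constructs a bypass. Up to homotopy, the plane field of the triangle is
$$(z,a)\longmapsto\bigl(\overline{z^2-a^2},\ \operatorname{Re}(z^3-2\bar az)\bigr),$$
and deleting the cubic term leaves the mirror image of the Hopf map.

## 1. Introduction

Let $(M,\xi)$ be a compact 3-manifold with a positive cooriented contact structure and convex boundary. The attaching arc of a bypass has a disc neighbourhood $D\subset\partial M$ that meets the dividing set in three parallel arcs. After the attachment $D$ again contains three parallel arcs, so the operation can be repeated. Three attachments restore the dividing set and form a *bypass triangle*. We regard the result as a contact structure $\xi'$ on $M$ that equals $\xi$ outside a ball $B=D\times I$ in an invariant collar of $\partial M$.

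**Theorem 1** (Huang [Hu1, Theorem 0.5]). *The Gauss maps of $\xi'$ on $B$ and of $\xi$ on $-B$ glue to a map $B\cup(-B)=S^3\to S^2$ of Hopf invariant $-1$. In particular $o_3(\xi,\xi')=-1$, and $\xi'$ is not homotopic to $\xi$ as a plane field relative to $\partial M$.*

Equivalently, the triangle adds a split $(-1)$-framed unknot to the Pontryagin submanifold of $\xi$. Huang's class $o_3$ is this integer modulo the divisibility of the Euler class. Our sign convention is the one used in his proof and in [HT, FFPS].

**Previous work.** The only earlier proof I know is Huang's; the later papers [Hu2, HT, FFPS] use his result. He builds the three bypasses from half overtwisted discs, rounds their corners and pushes them into a box. He then adjusts the characteristic foliations and attaching arcs, follows a framed curve through the stages in pictures, and applies a relative Pontryagin–Thom theorem.

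**What is new.** The theorem is Huang's, and the proof is new. It has two parts.

1. A criterion recognizes the homotopy class of a bypass from boundary data and one omitted direction (§3).
2. One formula satisfies this criterion for all three bypasses, by symmetry, and its Hopf invariant can be read off (§4).

The criterion also gives Huang's framed arc for a single bypass (§6).

We use no result from [Hu1]. The only facts about bypasses that we quote are two basic lemmas of Honda: the rule for changing the dividing set, and the triviality of the trivial bypass. Huang's proof does not use the second, which Honda deduces from Eliashberg's uniqueness theorem for the tight ball. It says only that a certain layer is a product. The nonzero invariant and its sign come from the computation in §4.

The observation that a bypass can omit a direction appears, for Huang's model, in [Hu1, Remark 0.2]. The description of a bypass as a rotation of a chord diagram is standard; see [Ma].

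## 2. Conventions

### Fields

A *field* is a continuous map $f=(w,u)$ into $(\mathbb C\times\mathbb R)\setminus\{0\}\simeq S^2$. For a unit complex number $q$, we say that $f$ *omits* $q$ if it is never a positive multiple of $(q,0)$. A field that omits $q$ is null-homotopic.

Two fields $(w,u)$ and $(w',u')$ *match* at a point if either $uu'>0$, or $u=u'=0$ and $w,w'$ do not point in opposite directions. The segment between them then avoids $0$.

If $f$ and $g$ are fields on an oriented 3-ball $B$ that match on $\partial B$, let $H(f,g)\in\mathbb Z$ be the Hopf invariant of
$$\partial([0,1]\times B)\longrightarrow(\mathbb C\times\mathbb R)\setminus\{0\},\qquad (s,p)\longmapsto sf(p)+(1-s)g(p).\tag{1}$$
Thus $H(f,g)=0$ exactly when the straight-line homotopy on $\partial B$ extends to a homotopy from $g$ to $f$ on $B$. When $f=g$ on $\partial B$, this is the invariant in Theorem 1.

### Layers

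Let $D\subset\mathbb C$ be a disc with coordinate $z=x+iy$, and orient $D\times I$ by $dx\wedge dy\wedge dt$. Write a contact form as
$$\lambda=\beta+u\,dt,\qquad \beta=w_2\,dx-w_1\,dy.$$
Its *Gauss field* is $G=(w,u)$, where $w=w_1+iw_2$. This differs from the usual normal vector $(w_2,-w_1,u)$ by a fixed rotation, which does not affect Hopf invariants.

Where $\lambda$ is independent of $t$, the contact condition is
$$\Omega:=u\,d\beta+\beta\wedge du>0.$$
Along the dividing set $\Gamma=\{u=0\}$ it reads
$$du(w)>0.\tag{2}$$
That is, $w$ points to the positive side of $\Gamma$. Two fields on $D$ match if both satisfy (2) and they have the same positive and negative regions.

A *layer* is a contact structure on $D\times I$ given by a form that is independent of $t$ near $\partial(D\times I)$. It is a *product layer* if it has a contact vector field $X$ that is positively transverse to all the levels $D\times\{t\}$ and equals $\partial_t$ on the boundary. A product layer is just an isotopy through convex surfaces.

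A bypass attachment is $t$-invariant outside a disc containing the attaching arc. A *bypass layer* is the part over such a disc, possibly preceded and followed by product layers. This allows for all the choices made in attaching a bypass; compare [HT, §2].

Here are Honda's two lemmas in this language.

**(A) Attachment** [Ho1, Lemma 3.12]. *Suppose the bottom dividing set of a bypass layer consists of three parallel arcs ending at the vertices of a regular hexagon, and the attaching arc meets all three. Then, up to isotopy relative to the boundary, the top dividing set is the bottom one rotated clockwise by $60^\circ$, or equivalently counterclockwise by $120^\circ$.*

**(T) Triviality** [Ho2, Lemma 1.9]. *Suppose a bypass layer lies over a disc with Legendrian boundary, and its top and bottom dividing sets are pairs of arcs that are isotopic relative to their ends. Then it is isotopic relative to the boundary to a product layer.*

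## 3. Recognizing a bypass

The idea is to continue the dividing set outside $D$ so that the bypass becomes trivial.

**Proposition 2.** *Let $G$ be the Gauss field of a bypass layer $D\times I$. Let $F=(w_F,u_F)$ be a field on $D\times I$ that omits $q$, matches $G$ on the boundary, and is independent of $t$ on $\partial D\times I$. Suppose that arcs $A$ outside $D$ continue the dividing set to a larger disc $\Delta\subset\mathbb C$, and that:*

*(a) the top and bottom dividing sets become isotopic pairs of arcs in $\Delta$;*

*(b) the unit normal to $A$ pointing to the positive side equals $w_F$ on $A\cap\partial D$, and is nowhere equal to $q$.*

*Then $H(G,F)=0$.*

*Proof.* **Step 1: extend both fields over $\Delta$.** The contact form extends $t$-invariantly over the annulus $\Delta\setminus D$, with dividing set $A$ and with $\partial\Delta$ Legendrian. This is a standard construction of Giroux [Gi], which we recall.

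Extend $u$ and $\beta$ so that $\{u=0\}=A$, condition (2) holds, and $\lambda=\cos2\theta\,dr+\sin2\theta\,dt$ in suitable collar coordinates at $\partial\Delta$. Then $\Omega>0$ near $A\cup\partial D\cup\partial\Delta$. Choose a 2-form $\nu$ with compact support in the open annulus such that $\Omega+u^2\nu>0$ and $\int\nu=0$. To do so, make $\nu$ large where $\Omega\le0$ and compensate near $A$, where $\Omega/u^2$ has infinite integral. Write $\nu=d\mu$ with $\mu$ compactly supported. Replacing $\beta$ by $\beta+u\mu$ changes $\Omega$ to $\Omega+u^2\nu$, as required.

Extend $F$ continuously and $t$-invariantly, so that $u_F$ has the sign of $u$ and $w_F$ is the normal in (b) along $A$. The extension omits $q$ and matches $G$ over the whole annulus. Shrinking $\Delta$ to $D$ shows that $H(G,F)$ may be computed on $B'=\Delta\times I$.

**Step 2: simplify $G$.** By (a) and (T), we may assume that the layer over $\Delta$ is a product layer, with contact vector field $X$. Deform $u=\lambda(\partial_t)$ to $\lambda(X)$ through $\lambda((1-s)\partial_t+sX)$, keeping $w$ fixed. These vectors are transverse to the levels, so $G$ never vanishes, and it does not change on $\partial B'$. Now $Z=\{u=0\}$ is the trace of an isotopy of two arcs. It therefore consists of two disjoint discs.

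**Step 3: push the map off $q$.** Let $(W,U)$ be the map (1) for $G$ and $F$ on $B'$. On the face $Q=\{0\}\times B'$ it equals $F$, and so omits $q$. The remaining zeros of $U$ lie in
$$(\{1\}\times Z)\cup([0,1]\times\partial Z),$$
which consists of two disjoint discs meeting $Q$ in their boundaries.

On each disc, lift $\arg(W/q)$ to a real function. On the boundary circle this function avoids $2\pi\mathbb Z$, so we may take its boundary values to lie in some interval $[\varepsilon,2\pi-\varepsilon]$. Deform the function linearly to its truncation to that interval. Extend the resulting deformation of the $\mathbb C$-valued function $W$ to the whole 3-sphere, keeping it fixed on $Q$, and leave $U$ unchanged.

No zero of $(W,U)$ appears, since $W$ stays nonzero wherever $U=0$. The final field omits $q$, so it is null-homotopic. ∎

## 4. The model

Let $D$ be the unit disc, $B=D\times[0,2\pi]$ and $\omega=e^{2\pi i/3}$. Fix a smooth nonincreasing function $\chi:[0,1]\to[0,1]$ that equals $1$ near $0$ and $0$ near $1$. Put
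$$F(z,t)=(w,u)=\bigl(\overline{z^2-a^2},\ \operatorname{Re}(z^3-2\bar az)\bigr),\qquad a=\chi(|z|)\,e^{it}.$$
If $w=0$, then $z=\pm a\neq0$, and so
$$|u|\ge2|z|^2-|z|^3>0.\tag{3}$$
Hence $F$ is a field. On $\partial B$ it agrees with the $t$-independent field $F_0(z,t)=F(z,0)$. It has the symmetry
$$F(\omega z,\,t+2\pi/3)=(\omega\,w(z,t),\,u(z,t)).\tag{4}$$

**Lemma 3.**

1. *At $t=0$ the field $F$ satisfies (2). The set $\Gamma_0=\{u=0\}$ consists of three arcs, radial near $\partial D$, that join the pairs of angles $(330^\circ,30^\circ)$, $(90^\circ,270^\circ)$ and $(150^\circ,210^\circ)$.*
2. *For $2\pi/3\le t\le4\pi/3$, the field $F$ omits $1$.*
3. *$H(F,F_0)=-1$.*

*Proof.* (1) Write $z=re^{i\theta}$. At $t=0$,
$$u=x\,(x^2-3y^2-2\chi),\qquad w=(x^2-y^2-\chi^2,\,-2xy).$$
The first factor of $u$ vanishes on the vertical diameter, where
$$du(w)=(3y^2+2\chi)(y^2+\chi^2)>0.$$
The second factor vanishes where $4\sin^2\theta=1-2\chi(r)/r^2$. The right side increases strictly from $-\infty$ until it reaches $1$, and then stays there. This gives the other two arcs. On them $x\ne0$, and $y$ and $\chi$ do not both vanish. Differentiating and substituting $x^2=3y^2+2\chi$ gives
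$$du(w)=x^2\bigl[\,16y^2+2\chi(2-\chi)(1-\chi'/r)\,\bigr]>0.$$

(2) Suppose $z^2-a^2=c>0$. We must show that $u\neq0$. If $a=0$, then $u=\pm c^{3/2}$. Otherwise put $b=-a$, so that $|b|\le1$ and $|\arg b|\le\pi/3$.

The argument of $z^2=b^2+c$ lies between $0$ and $2\arg b$. Since $u$ is odd in $z$, we may assume that $\arg z$ lies between $0$ and $\arg b$. Then $\operatorname{Re}z>0$ and $2\operatorname{Re}(\bar bz)\ge|b||z|$. Therefore
$$u=c\operatorname{Re}z+\operatorname{Re}(b^2z)+2\operatorname{Re}(\bar bz)\ \ge\ c\operatorname{Re}z-|b|^2|z|+|b||z|\ >\ 0.$$

(3) By the estimate (3), we may scale the term $z^3$ down to zero in both $F$ and $F_0$ without changing $H(F,F_0)$. What remains is
$$\tfrac12\,h\bigl(z-a,\ \overline{z+a}\bigr),\qquad\text{where}\quad h(\zeta_1,\zeta_2)=\bigl(2\bar\zeta_1\zeta_2,\ |\zeta_1|^2-|\zeta_2|^2\bigr)$$
is the Hopf map. The map (1) is now the composite of three maps.

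- The first goes to $\mathbb C^2\setminus\{0\}\simeq S^3$. It is $(z,\chi e^{it})$ on $\{1\}\times B$ and $(z,\chi)$ elsewhere. It meets the ray through $(0,-1)$ only at $z=0$, $t=\pi$. Near that point it is $(z,e^{it})$, which preserves orientation. So it has degree $1$.
- The second is the real-linear isomorphism $(z,a)\mapsto(z-a,\overline{z+a})$, which reverses orientation.
- The third is $h/2$, which has Hopf invariant $+1$.

Hence $H(F,F_0)=-1$. ∎

## 5. Proof of Theorem 1

Let $G$ and $G_0$ be the Gauss fields of $\xi'$ and $\xi$ on $B=D\times[0,2\pi]$. Thus $G_0$ is independent of $t$ and equals $G$ on $\partial B$. Let the three bypass layers occupy the three thirds of the interval.

Identify $D$ with the unit disc, preserving orientation, so that the bottom dividing set is $\Gamma_0$ with the signs given by $F_0$. (Rotation by $180^\circ$ exchanges the two choices of signs.) By (A), after a level-preserving isotopy relative to $\partial B$, the dividing set at $t=2\pi k/3$ is $\omega^k\Gamma_0$. By Lemma 3(1) and the symmetry (4), $F$ matches $G$ on the boundary of each layer.

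**The middle layer.** Its bottom and top dividing sets join the following angles, in degrees:
$$\omega\Gamma_0:\ (90,150),\ (210,30),\ (270,330);\qquad \omega^2\Gamma_0:\ (210,270),\ (330,150),\ (30,90).$$
Join the ends at $330^\circ$ and $30^\circ$ by a convex arc outside $D$ that leaves and returns radially. Continue the other four ends radially. Both dividing sets become the pair $(90,150),(210,270)$, which is condition (a) of Proposition 2.

At the six ends, $w_F=\bar z^2$ is the positive unit normal. Along the four rays this normal is constant and equals $-1$ or $e^{\pm i\pi/3}$. Along the convex arc it turns from $e^{i\pi/3}$ through $-1$ to $e^{5i\pi/3}$. It is never $1$, which is condition (b). By Lemma 3(2) and Proposition 2, $H(G,F)=0$ on the middle layer.

**The whole triangle.** By (4), the same argument applies to the other two layers, with $q$ and the outside arcs rotated by $\omega^{\pm1}$. So the straight-line homotopy on the boundary of each layer extends over that layer. These extensions fit together to a homotopy from $F$ to $G$ on $B$.

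On $\partial B$ this homotopy agrees with the straight-line homotopy from $F_0$ to $G_0$. The latter is defined on all of $B$, because $F_0$ and $G_0$ match everywhere. Hence
$$H(G,G_0)=H(F,F_0)=-1.$$

**The plane fields are not homotopic.** This is a classical parity argument. Trivialize $TM$ compatibly with the coordinates on $B$, and let $N$ be the double of $M$. Extend the Gauss maps of $\xi$ and $\xi'$ to $N$, using that of $\xi$ on the second half in both cases.

A homotopy relative to $\partial M$ would give a map $N\times[0,1]\to S^2$ whose two ends agree outside $B$. Glue the ends there. The result is a map to $S^2=\mathbb{CP}^1$ from $N\times S^1$ minus an open 4-ball, with Hopf invariant $\pm1$ on the boundary. It extends to a map $N\times S^1\to\mathbb{CP}^2$ of degree $\pm1$, so some class in $H^2(N\times S^1;\mathbb Z)$ has odd square.

But every such class has the form $e+f\tau$, where $e\in H^2(N)$, $f\in H^1(N)$ and $\tau$ generates $H^1(S^1)$. Its square is $2ef\tau$, which is even. This contradiction completes the proof. ∎

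## 6. A single bypass

Huang also computes the Pontryagin submanifold of one bypass [Hu1, Theorem 0.1]. He states the answer as a picture, for one representative of the Gauss map. Theorem 1 no longer depends on it, but Proposition 2 recovers it in its homotopy-invariant form.

Let $V=[-\frac34,\frac34]\times[-1,1]\times[0,1]$. Consider a bypass layer on $V$ with attaching arc $\{|x|\le\frac12,\ y=0\}$, whose form near the bottom and sides is $\cos(2\pi x)\,dy-\sin(2\pi x)\,dt$. By (A), we may draw the top dividing set in the $xy$-plane as follows:

- a cup joins the upper left and upper middle ends, and its only horizontal tangency is a nondegenerate minimum $P_1$;
- a cap joins the lower middle and lower right ends, and its only horizontal tangency is a nondegenerate maximum $P_2$;
- a diagonal arc joins the remaining ends, and has no horizontal tangency.

Normalize the top germ by an isotopy so that $w$ is perpendicular to the dividing set, as it is at the bottom. Let $n:V\to S^2$ be the usual unit normal, let $p=(1,0,0)$, and let $p'=(\cos\varepsilon,\sin\varepsilon,0)$ with $\varepsilon>0$ small.

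Let $\delta$ be an arc in the top face from $P_1$ to $P_2$, transverse to the dividing set, whose interior crosses it only once. Push the interior of $\delta$ into $V$ to obtain an arc $\gamma$, and let $E$ be the half-disc between $\delta$ and $\gamma$.

**Theorem 4** (Huang). *After a homotopy of $n$ relative to $\partial V$, the preimage of $-p$ is empty and $p$ is a regular value with preimage $\gamma$. The framing is untwisted, in the sense that the parallel arc $n^{-1}(p')$ is disjoint from $E$.*

*Proof.* The values $\pm p$ correspond to $(w,u)=(\pm i,0)$. On $\partial V$ the map $n$ avoids $-p$, and it takes the value $p$ exactly at $P_1$ and $P_2$.

Join the upper middle and upper right ends by a convex arc outside the rectangle, and continue the other ends vertically. This makes the bypass trivial. The positive normal along the convex arc turns from $-1$ through $i$ to $1$. So Proposition 2 applies with $q=-i$. It shows that $n$ is homotopic relative to $\partial V$ to *every* extension of $n|_{\partial V}$ that avoids $-p$. It remains to choose one.

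Identify $S^2\setminus\{-p\}$ with $\mathbb C$ by $f=(n_2+in_3)/(1+n_1)$. Then $p$ becomes $0$, and $p'$ becomes a small positive number. On the interior of $\delta$, the function $f$ is real only where $\delta$ crosses the diagonal arc. There $w_1>0$, so $f<0$.

The two zeros of $f$ on the closed surface $\partial V$ are simple, and so have opposite signs. We can therefore extend $f$ to a tube around $\gamma$ so that it vanishes transversally, exactly on $\gamma$. Since $\mathbb C\setminus[0,\infty)$ is contractible, we can choose this extension, and continue it over $E$, so that $f$ avoids $[0,\infty)$ on $E\setminus\gamma$.

The rest of $V$, cut open along $E$, is a ball on whose boundary $f\neq0$. As $\pi_2(\mathbb C\setminus\{0\})=0$, the function $f$ extends over this ball without zeros. ∎

## References

Statement numbers for [Ho2] and [Hu1] refer to the arXiv versions.

[FFPS] D. Farias, E. Fernández, F. Presas and G. Sánchez-Arellano, *Convex disks with Legendrian boundary in overtwisted contact 3-manifolds*, arXiv:2501.09232.

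[Gi] E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991), 637–677.

[Ho1] K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000), 309–368.

[Ho2] K. Honda, *Gluing tight contact structures*, Duke Math. J. 115 (2002), 435–478; arXiv:math/0102029.

[HT] K. Honda and Y. Tian, *Contact categories of disks*, arXiv:1608.08325.

[Hu1] Y. Huang, *Bypass attachments and homotopy classes of 2-plane fields in contact topology*, J. Symplectic Geom. 12 (2014), 599–617; arXiv:1105.2348.

[Hu2] Y. Huang, *A proof of the classification theorem of overtwisted contact structures via convex surface theory*, arXiv:1102.5398.

[Ma] D. V. Mathews, *Chord diagrams, contact-topological quantum field theory and contact categories*, Algebr. Geom. Topol. 10 (2010), 2091–2189.
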